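\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{exam}{Example}[section]

\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\te}{\mathtt{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\spa}{\mathrm{span}}
\newcommand{\pad}{\mathrm{pad}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Ratio}{\mathsf{Ratio}}
\newcommand{\Mix}{\mathsf{Mix}}
\newcommand{\Clock}{\mathsf{Clock}}
\newcommand{\mi}{\mathrm{i}}

\begin{document}

\title{Nonstochastic Languages Recognized by Two-way\\ Quantum Automata with a Classical Head}
\author{Claude}
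\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-way finite automata with quantum and classical states (2QCFAs), which have a quantum register of constant size and a classical input head. Yakary{\i}lmaz and Say conjectured in 2010 that these automata recognize only stochastic languages, so that their advantage over probabilistic automata disappears once the latter may err with unbounded probability. Our main result refutes this conjecture. We give a language that 2QCFAs with rational amplitudes recognize in polynomial expected time and with arbitrarily small error, although neither the language nor its complement is stochastic. In particular, no two-way probabilistic automaton recognizes it, whatever its real transition probabilities, cutpoint and running time.
\end{abstract}

\section{Introduction}

Finite automata with a small quantum register are of interest for several reasons. First, they describe what a classical controller can do with a fixed number of qubits \cite{AW02}. Secondly, they serve as models of quantum systems in verification \cite{LY14}. Thirdly, they are simple enough for quantum and classical computation to be separated without unproved assumptions \cite{AY21}. The two-way finite automaton with quantum and classical states (2QCFA) of Ambainis and Watrous \cite{AW02} is the standard two-way model in which only the register is quantum.

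The known advantages of 2QCFAs are advantages over classical machines with \textit{bounded} error. For example, 2QCFAs recognize the palindromes \cite{AW02}, which bounded-error two-way probabilistic automata cannot do \cite{DS92}, and Say \cite{Say25} obtained a separation of this kind in polynomial time. Unbounded error makes the classical side much stronger. Probabilistic automata then recognize the \textit{stochastic languages} \cite{Rab63,Paz71}, palindromes included, and this class absorbs several other models. It contains the languages of two-way probabilistic automata \cite{Kan91} and those of quantum automata that read their input once, symbol by symbol \cite{YS11}; see \cite{CW26} for the cost of the latter simulation. From logarithmic space upwards, quantum machines with algebraic amplitudes are no stronger than probabilistic ones under unbounded error \cite{Wat03}. Nonstochastic languages are known to be recognizable, with unbounded error, when the head may be in superposition as in \cite{KW97}; see \cite{YS11}. But such a head is itself a quantum memory that grows with the input. Yakary{\i}lmaz and Say \cite[Concluding remarks]{YS10a} conjectured that two-way quantum automata with a classical head, such as 2QCFAs, cannot recognize any nonstochastic language. To our knowledge, the conjecture has remained open.

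We settle it with a construction that has a parallel in the work of Li and Ying \cite{LY14} on reachability, which does not consider this question. They found a sharp contrast between two kinds of conditions on a quantum state. A condition $V\wedge\neg W$, with $V$ and $W$ subspaces, can police the zero tests of counters stored in amplitudes, and it leads to undecidability. Conditions without negation can be analysed by passing to spans of reachable states, removing roots of unity with a suitable period, and applying the theory of linear recurrences. A similar contrast appears in our separation of machines. Our input is a sequence of blocks, all of which must satisfy $V$, and the task is to decide whether at least half of them satisfy $V\wedge\neg W$. A 2QCFA can count these blocks exactly. A probabilistic automaton cannot, because for our choice of $V$ and $W$ the negation is lost on passing to the span.

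\subsection{Contributions of the paper}
\begin{itemize}
\item We construct a language that 2QCFAs recognize with bounded error, rational amplitudes and polynomial expected time. The new ingredient is a coin whose bias records \textit{exactly} whether a block satisfies $\neg W$. It uses a loop that would never end on the blocks in $W$, but destructive interference prevents the loop from being entered on those blocks. The function computed in this way is a continuous rational function on a variant of the Cartan umbrella, a classical object of real algebraic geometry \cite{BCR98,KN15}.

\item We prove that neither this language nor its complement is stochastic. In every linear representation, the matrix of some block in $W$ is a linear combination of matrices of blocks satisfying $V\wedge\neg W$. A Perron--Frobenius argument then shows that the two kinds of blocks cannot be counted against each other.
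\end{itemize}

\subsection{Organization of the paper}
Sec.~\ref{sec:main} gives the definitions and the two main theorems. Sec.~\ref{sec:span} uses linear recurrences to prove the statement about linear combinations. The quantum automata are constructed in Sec.~\ref{sec:quantum}, and nonstochasticity is proved in Sec.~\ref{sec:lower}. Sec.~\ref{sec:con} concludes. Two technical proofs are placed in the Appendix.

\section{Basic Definitions and Main Results}\label{sec:main}

\subsection{Stochastic Languages}
A probabilistic automaton over an alphabet $\Sigma$ consists of a stochastic row vector $\alpha$, a row-stochastic matrix $\mu(\sigma)$ for each $\sigma\in\Sigma$, and a column vector $\eta$ with entries in $[0,1]$. The entries may be arbitrary real numbers. We extend $\mu$ to a morphism on $\Sigma^*$. The word $w$ is accepted with probability $\alpha\mu(w)\eta$.

\begin{defn}
A language is stochastic if it equals $\{w\mid\alpha\mu(w)\eta>\lambda\}$ for some probabilistic automaton and some real cutpoint $\lambda$.
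\end{defn}

Subtracting $\lambda$ from every entry of $\eta$ gives a vector $\beta$ for which this language is
\begin{equation}\label{equ:linear}
\{w\in\Sigma^*\mid\alpha\mu(w)\beta>0\}.
\end{equation}
This is the only property of stochastic languages that we use. The following result of \cite{Kan91} transfers our lower bound to two-way machines.

\begin{thm}[Ka\c{n}eps]\label{the:kaneps}
If $K$ is the set of words that a two-way probabilistic finite automaton accepts with probability greater than a cutpoint $\lambda$, then $K$ is stochastic.
\end{thm}

\subsection{Two-way Automata with Quantum and Classical States}
\begin{defn}
A 2QCFA \cite{AW02} has a finite classical control, a finite-dimensional quantum register, and a classical head on a read-only tape that holds the input between two end-markers. In each step,
\begin{enumerate}
\item the control state and the scanned symbol select a unitary operator or an orthogonal measurement, which is applied to the register;
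\item these data and the measurement outcome, if any, select the next control state and a move of the head by at most one cell.
\end{enumerate}
The automaton halts on entering an accepting or a rejecting control state. It is rational if all its unitary operators and projections have rational entries in a fixed orthonormal basis $e_1,e_2,\ldots$, and the register starts in $e_1$.
\end{defn}

A 2QCFA \textit{recognizes $K$ with error $\epsilon$} if, on every input, it halts with probability $1$ and its answer to membership in $K$ is wrong with probability at most $\epsilon$. For $\epsilon<1/2$, the language $K$ is then the set of words accepted with probability greater than the cutpoint $1/2$.

A rational 2QCFA can reset its register by measuring in the basis and applying a permutation. It can flip a fair coin by applying a $4\times4$ orthogonal matrix with entries $\pm1/2$ to $e_1$ and measuring. We use both operations freely.

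\subsection{The Language and an Illustrative Example}
A \textit{block} is a word $u=\ta^i\tb^j\tc^k$ with $i,j,k\geq1$. We attach to it the integers
$$x=i-j,\qquad y=k-j,\qquad z=j,\qquad Q=x^4-z^2(x^2+y^2).$$
The block is \textit{admissible} if $Q=0$. Admissible blocks are of two kinds:
\begin{itemize}
\item \textit{stick blocks}, with $x=0$. Then $Q=0$ forces $y=0$, so these are the words $\ta^n\tb^n\tc^n$;
\item \textit{canopy blocks}, with $x\neq0$.
\end{itemize}
The names come from the umbrella shape of the real surface $Q=0$. An \textit{admissible string} is a word $w=u_1\#u_2\#\cdots u_r\#$ with $r\geq1$ and all $u_l$ admissible blocks. We write $\delta(w)$ for its number of canopy blocks minus its number of stick blocks, and we put
$$L=\{w\mid w\ \text{is an admissible string and}\ \delta(w)\geq0\}.$$

\begin{exam}\label{exa:blocks}{\rm
The block $\ta\tb\tc$ is a stick block. The blocks $\ta^2\tb\tc$ and $\ta^{36}\tb^{16}\tc^{31}$ are canopy blocks, and $\ta\tb\tc^2$ is not admissible. So $\ta^2\tb\tc\#\ta\tb\tc\#$ is in $L$, while $\ta^2\tb\tc\#\ta\tb\tc\#\ta\tb\tc\#$ is not.

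The equality test of \cite{AW02} tells the two kinds of blocks apart with small error. That does not suffice for $L$: the number of blocks is not bounded in terms of their lengths, so the errors accumulate.
}\end{exam}

To obtain polynomial time we also use a padded version of $L$. For $m\geq1$, let
$$\pad(m)=\td\te\,\td^2\te\,\td^4\te\cdots\td^{2^{m-1}}\te,\qquad
\widehat L=\{w\,\pad(m)\mid w\in L,\ m\geq|w|\}.$$

\subsection{Main Theorems}
The conjecture of \cite{YS10a} predicts a positive answer to the following question.

\begin{prob}\label{prob:main}
Is every language recognized by a 2QCFA with a cutpoint stochastic?
\end{prob}

Our two theorems show that the answer is negative.

\begin{thm}\label{the:upper} (Recognizability) For every $\epsilon>0$:
\begin{enumerate}
\item a rational 2QCFA recognizes $L$ with error $\epsilon$ in expected time $2^{O(n)}$ on inputs of length $n$;
\item a rational 2QCFA recognizes $\widehat L$ with error $\epsilon$ in polynomial expected time.
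\end{enumerate}
\end{thm}

\begin{thm}\label{the:lower} (Nonstochasticity) None of $L$, $\widehat L$ and their complements is stochastic.
\end{thm}

By Theorem~\ref{the:kaneps}, none of these four languages is recognized with a cutpoint by a two-way probabilistic automaton either.

\section{Relating Blocks to Linear Recurrence Sequences}\label{sec:span}

\subsection{Matrix Powers and Their Period}
We recall two standard facts about linear recurrence sequences; see, for example, \cite{BR11}.
\begin{itemize}
\item If $A$ is a $d\times d$ matrix, then for all $n\geq d$ we have $A^n=\sum_\lambda\lambda^nP_\lambda(n)$. Here $\lambda$ ranges over the nonzero eigenvalues of $A$, and $P_\lambda$ is a matrix of polynomials.
\item If $\lambda_1,\ldots,\lambda_l$ are distinct nonzero complex numbers and $p_1,\ldots,p_l$ are polynomials with $\sum_ip_i(n)\lambda_i^n=0$ for all $n\geq1$, then every $p_i$ is zero.
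\end{itemize}
As in \cite{LY14}, we remove roots of unity by passing to a period. Let $A,B,C$ be $d\times d$ matrices, and let $\Gamma$ be the multiplicative group generated by their nonzero eigenvalues. This abelian group is finitely generated, so its torsion subgroup is finite. We call $q\geq d$ a \textit{period} of $A,B,C$ if it is a multiple of the order of that subgroup. The group $\Gamma^q$ of $q$-th powers is then free abelian.

\subsection{A Stick Block in the Span of the Canopy}
\begin{lem}\label{lem:span}
Let $A,B,C$ be real $d\times d$ matrices with period $q$. Then
$$A^qB^qC^q\in\spa\{A^iB^jC^k\mid\ta^i\tb^j\tc^k\ \text{is a canopy block}\}.$$
\end{lem}
\textit{Proof:} Let $\ell$ be a linear functional that vanishes on the span. We must show that $\ell(A^qB^qC^q)=0$. For triples $v=(v_1,v_2,v_3)$ of positive integers, the first fact above gives
\begin{equation}\label{equ:exppoly}
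\ell(A^{qv_1}B^{qv_2}C^{qv_3})=\sum_\chi P_\chi(v)\chi(v),
\end{equation}
where $\chi$ ranges over finitely many distinct homomorphisms $\Z^3\to\Gamma^q$, and each $P_\chi$ is a complex polynomial.

For $\chi\neq\chi'$, the quotient $\chi/\chi'$ is a nontrivial homomorphism into a free abelian group. Hence some nonzero integer linear form vanishes at every $v$ with $\chi(v)=\chi'(v)$. Let $\Lambda$ be the product of these forms over all pairs.

Suppose that $v$ is the triple of exponents of a canopy block and that $\Lambda(v)\neq0$. Since $Q$ is homogeneous, $qnv$ is also the triple of a canopy block for every $n\geq1$. So Eq.~(\ref{equ:exppoly}) gives $\sum_\chi P_\chi(nv)\chi(v)^n=0$ for all $n\geq1$. The numbers $\chi(v)$ are distinct, and the second fact yields $P_\chi(v)=0$ for every $\chi$. Therefore each product $\Lambda P_\chi$ vanishes at the triples of all canopy blocks.

Now consider the polynomials
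$$x=2st(s^2+t^2),\qquad y=s^4-t^4,\qquad z=4s^2t^2,$$
and put $v(s,t)=(z+x,z,z+y)$. We have $x^2+y^2=(s^2+t^2)^4$, and so $Q=0$. For integers $s>t\geq1$, the numbers $x,y,z$ are positive, and $v(s,t)$ is the triple of a canopy block. It follows that
$$\Lambda(v(s,t))\,P_\chi(v(s,t))=0\quad\text{in}\ \C[s,t].$$
The polynomials $x,y,z$ are linearly independent, so the first factor is nonzero. Thus $P_\chi(v(s,t))$ is the zero polynomial.

Finally, choose complex numbers $s,t$ with $t^4=-1/4$ and $s=\mi t$. Then $x=y=0$ and $z=1$, so $v(s,t)=(1,1,1)$. Hence $P_\chi(1,1,1)=0$ for all $\chi$, and Eq.~(\ref{equ:exppoly}) completes the proof. $\Box$

\section{Construction of the Quantum Automata}\label{sec:quantum}

This section proves Theorem~\ref{the:upper}. The construction has four steps:
\begin{enumerate}
\item The exponents of a block are stored in amplitudes, so that $Q=0$ and $x=0$ become subspaces $V$ and $W$ (Lemma~\ref{lem:test}).
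\item Tests of this kind are combined into a coin whose bias on a stick block is exactly half of a reference value, and on a canopy block equals that value (Lemma~\ref{lem:mix}).
\item Products of the biases over all blocks are compared by Freivalds' method \cite{Fre81} of letting rare events compete (Lemma~\ref{lem:L}).
\item The padding is verified, which makes the running time polynomial in the length of the whole input.
\end{enumerate}

We repeatedly use the following observation. Consider a loop whose rounds are independent and consist of the same steps. Suppose that step $i$, when it is reached, ends the loop with probability $p_i$. If $p_j>0$, then the expected number of rounds is at most $1/p_j$, and
\begin{equation}\label{equ:race}
\Pr[\text{step $i$ ends the loop}]=\frac{p_i\prod_{l<i}(1-p_l)}{1-\prod_l(1-p_l)}\leq\frac{p_i}{p_j}.
\end{equation}

\subsection{Encoding Blocks into Quantum States}
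We embed scaled integer matrices into unitary operators, a device used in \cite{YS10a,YS10b}. The next lemma keeps the entries rational, and it is proved in Appendix A.

\begin{lem}\label{lem:dilate}
Let $M$ be an integer $g\times g$ matrix, and let $R$ be an integer greater than its operator norm. Then some rational orthogonal $5g\times5g$ matrix has $M/R$ as its upper left corner.
\end{lem}

\begin{lem}\label{lem:test}
There is an integer $R\geq4$ with the following property. For each $P\in\{x,y,z,Q\}$, a rational 2QCFA has a subroutine $\Test(P)$ that, on a block $u$ followed by $\#$, takes $O(|u|)$ steps and succeeds with probability
$$\gamma(u)P(u)^2,\qquad\text{where}\quad\gamma(u)=R^{-2(|u|+1)}.$$
\end{lem}
\textit{Proof:} Let $i,j,k$ count the letters $\ta,\tb,\tc$ read so far. Form the vector of the $35$ monomials of degree at most $4$ in $i,j,k$, with the constant monomial first. Initially this vector is $e_1$. By the binomial theorem, reading a letter $\sigma$ multiplies it by a fixed integer matrix $M_\sigma$. Let $M_P$ have the coefficients of $P$ in its first row and zeros elsewhere. For $u=\sigma_1\cdots\sigma_n$ we get
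$$M_PM_{\sigma_n}\cdots M_{\sigma_1}e_1=P(u)e_1.$$
Choose an integer $R\geq4$ greater than the norms of these seven matrices, and apply Lemma~\ref{lem:dilate} to each of them.

The subroutine resets the register and scans $u\#$. On a letter $\sigma$ it applies the orthogonal matrix for $M_\sigma$, and on $\#$ it applies the one for $M_P$. After each application it measures whether the register lies in $\spa\{e_1,\ldots,e_{35}\}$. It succeeds if all answers are positive, which has probability $\|R^{-(|u|+1)}P(u)e_1\|^2$. In either case it then returns the head to the start of the block. $\Box$
\smallskip

In the space of monomial vectors, let $V=\ker M_Q$ and $W=\ker M_x$. The canopy blocks are exactly the blocks whose vectors satisfy $V\wedge\neg W$.

\subsection{An Exact Coin for $V\wedge\neg W$}
Algorithm~\ref{alg:ratio} defines a subroutine $\Ratio$ on a block $u$. We define $\Mix$ to flip a fair coin, run $\Test(z)$ or $\Ratio$ accordingly, and return the result.

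\begin{algorithm}[ht]
\begin{enumerate}
\item Run $\Test(x)$. If it fails, return failure.
\item Repeat the following. Flip a fair coin.
\begin{itemize}
\item On heads, run $\Test(x)$, and if it succeeds, return success.
\item On tails, run $\Test(y)$, and if it succeeds, return failure.
\end{itemize}
\end{enumerate}
\caption{The subroutine $\Ratio$}\label{alg:ratio}
\end{algorithm}

\begin{lem}\label{lem:mix}
On every block $u$, the subroutine $\Mix$ takes $O(|u|)$ expected steps and succeeds with probability at most $\gamma(u)|u|^2$. Its success probability is exactly $\gamma(u)z^2$ on a canopy block and exactly $\gamma(u)z^2/2$ on a stick block.
\end{lem}
\textit{Proof:} Write $\gamma=\gamma(u)$. If $x=0$, then $\Ratio$ fails in step 1) with certainty. If $x\neq0$, it enters step 2) with probability $\gamma x^2$. Each iteration there returns with probability $\gamma(x^2+y^2)/2>0$, and the value returned is success with probability $x^2/(x^2+y^2)$. So the unconditional expected number of iterations is
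$$\gamma x^2\cdot\frac{2}{\gamma(x^2+y^2)}\leq2.$$
In both cases $\Ratio$ succeeds with probability $\gamma F$, where
$$F=\frac{x^4}{x^2+y^2}\ \ \text{if}\ x\neq0,\qquad F=0\ \ \text{if}\ x=0.$$
Hence $\Mix$ succeeds with probability $\gamma(z^2+F)/2$. We always have $z^2\leq|u|^2$ and $F\leq x^2\leq|u|^2$. On a canopy block $Q=0$ gives $F=z^2$, and on a stick block $F=0$. $\Box$

\subsection{Recognition of $L$}
Fix an integer $h\geq1$. The automaton first checks deterministically that its input $w$ lies in $(\ta^+\tb^+\tc^+\#)^+$, and rejects otherwise. It then repeats the round in Algorithm~\ref{alg:main}. Since $h$ is a constant, the finite control can do all the bookkeeping.

\begin{algorithm}[ht]
\begin{enumerate}
\item Run $\Test(Q)$ on each block. If any test succeeds, reject.
\item Run $\Mix$ $4h$ times on each block. If all runs succeed, accept.
\item On each block, run $\Test(z)$ $4h$ times and flip $2h$ coins. Then flip $h$ more coins. If all tests succeed and all coins show heads, reject.
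\end{enumerate}
\caption{One round of the automaton for $L$}\label{alg:main}
\end{algorithm}

\begin{lem}\label{lem:L}
This automaton recognizes $L$ with error $2^{-h}$. On inputs of length $n$, a round takes $O(n)$ expected steps, and the expected number of rounds is at most $D^n$, where $D=(8R^8)^h$.
\end{lem}
\textit{Proof:} The bound on the length of a round follows from Lemmas~\ref{lem:test} and~\ref{lem:mix}. Let $w$ have $r$ blocks, and let $p_1,p_2,p_3$ be the probabilities that the three steps halt when they are reached. Put
$$G=\prod_u\bigl(\gamma(u)z(u)^2\bigr)^{4h},$$
where the product is over the $r$ blocks. Then $p_3=2^{-2hr-h}G$. Since $z\geq1$ and $\sum_u(|u|+1)=n$, we have $p_3\geq2^{-3hn}R^{-8hn}=D^{-n}$. This bounds the number of rounds. For the error we consider two cases.

\textit{Case 1: some block $u$ is not admissible.} Then $Q(u)$ is a nonzero integer, so $p_1\geq\gamma$, where $\gamma=\gamma(u)$. As $R\geq4$, we have $\gamma|u|^4\leq16^{-|u|}|u|^4\leq1$. Lemma~\ref{lem:mix} gives
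$$p_2\leq(\gamma|u|^2)^{4h}=\gamma^{2h}(\gamma|u|^4)^{2h}\leq\gamma^{2h}.$$
By Eq.~(\ref{equ:race}), the automaton accepts with probability at most $\gamma^{2h-1}\leq2^{-h}$.

\textit{Case 2: all blocks are admissible.} Then $p_1=0$. If there are $s$ stick blocks, Lemma~\ref{lem:mix} gives $p_2=2^{-4hs}G$. Since $\delta(w)=r-2s$,
$$p_2/p_3=2^{h(2\delta(w)+1)}.$$
This ratio is at least $2^h$ if $\delta(w)\geq0$, and at most $2^{-h}$ if $\delta(w)<0$. By Eq.~(\ref{equ:race}), the answer is wrong with probability at most $2^{-h}$. $\Box$
\smallskip

By Wald's identity the expected running time is $O(nD^n)$. This proves clause 1) of Theorem~\ref{the:upper}.

\subsection{Recognition of $\widehat L$ in Polynomial Time}
The use of a padding that a 2QCFA can verify follows Say \cite{Say25}. We need two tools. Let $N$ be the length of the whole input.

The first is the clock of \cite{AW02}. An unbiased random walk from the first input cell reaches an end-marker in $O(N)$ expected steps, and this is the right end-marker with probability $1/(N+1)$. The subroutine $\Clock(K)$ performs $K$ such walks and \textit{rings} if all of them end on the right. It rings with probability $(N+1)^{-K}$.

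The second is a counter stored in a rotation, as in \cite{AW02,LY14}. Let $\zeta=\mathrm{e}^{\mi\theta}=(3+4\mi)/5$. The rotation of $\spa\{e_1,e_2\}$ by $\theta$ is rational. The number $\zeta$ is not an algebraic integer, so it is not a root of unity. We apply the following standard consequence of the lower bounds for linear forms in logarithms \cite{BW93}, which Remscrim \cite{Rem20} also used to bound the running time of 2QCFAs.

\begin{thm}[Baker]
If $\zeta$ is an algebraic number of modulus $1$ and not a root of unity, there is a constant $K_0$ such that $|\zeta^n-1|\geq n^{-K_0}$ for all $n\geq2$.
\end{thm}

For integers $g$ with $0<|g|\leq2N$ we obtain
\begin{equation}\label{equ:baker}
\sin^2(g\theta)=\tfrac14\,|\zeta^{2|g|}-1|^2\geq\tfrac14(4N)^{-2K_0}.
\end{equation}

The automaton for $\widehat L$ first checks deterministically that the input has the form $wt$, with $w\in(\ta^+\tb^+\tc^+\#)^+$ and $t=\td^{l_1}\te\cdots\td^{l_m}\te$, where $m\geq1$, $l_1=1$ and all $l_i\geq1$. It rejects otherwise. Let $n=|w|$. The automaton then runs the three phases of Algorithm~\ref{alg:pad}.

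\begin{algorithm}[ht]
\begin{enumerate}
\item Repeat the following round. For each $i<m$, reset the register, rotate by $2\theta$ on each letter of $\td^{l_i}$ and by $-\theta$ on each letter of $\td^{l_{i+1}}$, measure, and reject if the outcome is $e_2$. Then run $\Clock(K_1)$, and if it rings, go to phase 2).
\item Repeat the following round. Flip $2h$ coins for each letter of $w$, and if all show heads, go to phase 3). Otherwise flip $2h$ coins for each letter $\te$ and $h$ more coins, and if all show heads, reject.
\item Repeat the round of Algorithm~\ref{alg:main} on $w$.
\end{enumerate}
\caption{The automaton for $\widehat L$, before the time limit is added}\label{alg:pad}
\end{algorithm}

\textit{Correctness of Algorithm \ref{alg:pad}:} If $t=\pad(m)$, then phase 1) never rejects. Otherwise $g=2l_i-l_{i+1}\neq0$ for some $i$, and each round rejects with probability at least $\sin^2(g\theta)$. By Eqs.~(\ref{equ:race}) and~(\ref{equ:baker}), we can fix $K_1$ so large that such inputs pass phase 1) with probability at most $2^{-h}$.

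In phase 2), the ratio of the passing probability to the rejecting probability is $2^{h(2(m-n)+1)}$. So this phase checks $m\geq n$ with error at most $2^{-h}$. Phase 3) checks $w\in L$ with error at most $2^{-h}$, by Lemma~\ref{lem:L}. Hence a nonmember of $\widehat L$ is accepted with probability at most $2^{-h}$, and a member is rejected with probability at most $2\cdot2^{-h}$. $\Box$
\smallskip

It remains to limit the running time. For a member of $\widehat L$ we have $N\geq2^m\geq2^n$. So the expected number of rounds in phases 2) and 3) is at most
$$E(N)=N^{2h}+N^{\log_2D}.$$
Fix $K_2$ such that $E(N)(N+1)^{-K_2}\leq2^{-h}$ for all $N\geq1$. At the end of each round of these two phases, we now run $\Clock(K_2)$ and reject if it rings.

This change cannot raise the acceptance probability of any input. For a member it lowers that probability by at most $2^{-h}$, by the union bound. On every input, the expected number of rounds is now at most $(N+1)^{K_1}+2(N+1)^{K_2}$, and each round takes $O(N)$ expected steps. So the automaton runs in polynomial expected time with error at most $3\cdot2^{-h}$. This proves clause 2) of Theorem~\ref{the:upper}.

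\section{Nonstochasticity Results}\label{sec:lower}

We now prove Theorem~\ref{the:lower}. Lemma~\ref{lem:span} expresses a stick block as a linear combination of canopy blocks, but the coefficients may have either sign. So it does not directly constrain the sign of a linear functional. The next lemma closes this gap, and its proof is given in Appendix B.

\begin{lem}\label{lem:sign}
Let $S$ be a semigroup of real square matrices whose span $\A$ contains the identity, and let $Y\in\A$ be invertible. Suppose that a linear functional $\psi$ on $\A$ satisfies
$$\psi(X)\geq0\quad\text{and}\quad\psi(XYX'YX'')\leq0\qquad\text{for all}\ X,X',X''\in S.$$
Then $\psi=0$.
\end{lem}

\subsection{A Lower Bound for Sequences of Functionals}
To treat $L$ and $\widehat L$ together, we allow the final functional to vary.

\begin{lem}\label{lem:functionals}
Let $\mu$ be a morphism from $\{\ta,\tb,\tc,\#\}^*$ to the real $d\times d$ matrices, and let $\varphi_1,\varphi_2,\ldots$ be linear functionals on these matrices. Then both of the following statements are false:
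\begin{enumerate}
\item for every admissible string $w$ and all sufficiently large $m$, we have $\varphi_m(\mu(w))>0$ iff $\delta(w)\geq0$;
\item for every admissible string $w$ and all sufficiently large $m$, we have $\varphi_m(\mu(w))>0$ iff $\delta(w)<0$.
\end{enumerate}
Here the threshold on $m$ may depend on $w$.
\end{lem}
\textit{Proof:} Assume that 1) or 2) holds. We first make the matrices invertible, by the usual device of an element of least rank. Choose an admissible string $w_0$ for which the rank $r$ of $\mu(w_0)$ is least. Appending blocks cannot increase the rank. So, by appending copies of $\ta\tb\tc\#$ or of $\ta^2\tb\tc\#$, we may assume $\delta(w_0)=0$. We have $r\geq1$, because otherwise $w_0$ and $w_0\ta\tb\tc\#$ would both have the zero matrix, although $\delta$ is $0$ on the first and $-1$ on the second.

Write $\mu(w_0)=EF$, where $E$ is $d\times r$ and $F$ is $r\times d$. For an admissible string $w$, put $\nu(w)=F\mu(w)E$. Then
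\begin{equation}\label{equ:sandwich}
E\,\nu(w_1)\cdots\nu(w_l)\,F=\mu(w_0w_1w_0\cdots w_0w_lw_0),
\end{equation}
and the string on the right has $\delta$-value $\delta(w_1)+\cdots+\delta(w_l)$. The matrix $E\nu(w)F$ has rank at least $r$ by the choice of $w_0$. So every $\nu(w)$ is invertible.

Let $q$ be a period of $\mu(\ta),\mu(\tb),\mu(\tc)$, and put $o=\ta^q\tb^q\tc^q\#$. Let $S$ be the semigroup generated by
$$\{\nu(u\#o)\mid u\ \text{is a canopy block}\},$$
and put $\A=\spa\,S$ and $Y=\nu(oo)$. Since $S$ consists of invertible matrices, the Cayley--Hamilton theorem shows that $\A$ contains the identity. By Lemma~\ref{lem:span}, $\mu(\ta^q\tb^q\tc^q)$ is a linear combination of matrices $\mu(u)$ of canopy blocks. Multiplying by $F$ on the left and by $\mu(\#o)E$ on the right gives $Y\in\A$.

Define $\psi_m(X)=\varphi_m(EXF)$ for $X\in\A$. We have $\delta(u\#o)=0$ and $\delta(oo)=-2$. So in Eq.~(\ref{equ:sandwich}), each $X\in S$ corresponds to a string of $\delta$-value $0$, and each $Z\in SYSYS$ corresponds to a string of $\delta$-value $-4$. For any such $X$ and $Z$ and all large $m$, it follows that
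$$\psi_m(X)>0\geq\psi_m(Z)\ \ \text{under 1)},\qquad\psi_m(X)\leq0<\psi_m(Z)\ \ \text{under 2)}.$$
In particular, $\psi_m\neq0$ for all large $m$. Fix a norm on the finite-dimensional dual of $\A$, and take a limit point of the sequence $\psi_m/\|\psi_m\|$. Let $\psi$ be this limit point under 1), and its negative under 2). Then $\psi\neq0$, $\psi\geq0$ on $S$, and $\psi\leq0$ on $SYSYS$. This contradicts Lemma~\ref{lem:sign}. $\Box$

\subsection{Nonstochasticity of $L$ and $\widehat L$}
Suppose that $L$ or its complement has the form of Eq.~(\ref{equ:linear}). Then the constant sequence $\varphi_m(X)=\alpha X\beta$ satisfies statement 1) or 2) of Lemma~\ref{lem:functionals}, which is impossible.

Suppose next that $\widehat L$ or its complement has this form, and put
$$\varphi_m(X)=\alpha X\mu(\pad(m))\beta.$$
For an admissible string $w$ and $m\geq|w|$, we have $w\,\pad(m)\in\widehat L$ iff $\delta(w)\geq0$. So statement 1) or 2) holds again. This contradiction completes the proof of Theorem~\ref{the:lower}.

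\section{Conclusion}\label{sec:con}
We have compared 2QCFAs with probabilistic automata that may have unbounded error. The conjecture of Yakary{\i}lmaz and Say turns out to be false in a strong form:
\begin{itemize}
\item 2QCFAs recognize a nonstochastic language even when they are restricted to bounded error, rational amplitudes and polynomial expected time;
\item the complement of that language is nonstochastic too, and both lower bounds hold for arbitrary real transition probabilities.
\end{itemize}
Both halves of the proof rest on one property of the surface $Q=0$. The points of the stick with $z>0$ lie in the Zariski closure of the canopy, but not in its Euclidean closure. A linear representation respects the first closure. The probabilities produced by the loop of Algorithm~\ref{alg:ratio} only have to respect the second.

We have not tried to minimize the size of the register, and we do not know whether one qubit suffices. We also leave open whether the separation holds against unbounded-error probabilistic machines with a slowly growing work tape, since Lemma~\ref{lem:functionals} depends on the dimension being fixed.

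\section*{Appendix}
\subsection*{A. Proof of Lemma~\ref{lem:dilate}}
The rational symmetric matrix $R^2I-M^TM$ is positive definite. Completing squares writes it as $\sum_{l=1}^gc_lv_lv_l^T$, with rational vectors $v_l$ and positive rationals $c_l$. By Lagrange's theorem, each $c_l$ is a sum of four rational squares. Hence $R^2I-M^TM=H^TH$ for a rational $4g\times g$ matrix $H$. Stack $M/R$ on top of $H/R$. The columns $f_1,\ldots,f_g$ of the result are orthonormal rational vectors in $\R^{5g}$.

We construct rational orthogonal matrices $O_0=I,O_1,\ldots,O_g$ with $O_le_i=f_i$ for all $i\leq l$. If $O_{l-1}e_l=f_l$, put $O_l=O_{l-1}$. Otherwise compose $O_{l-1}$ with the reflection in the hyperplane orthogonal to $O_{l-1}e_l-f_l$. This reflection is rational, and it exchanges the unit vectors $O_{l-1}e_l$ and $f_l$. It fixes $f_1,\ldots,f_{l-1}$, which are orthogonal to both. The matrix $O_g$ has the required corner. $\Box$

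\subsection*{B. Proof of Lemma~\ref{lem:sign}}
A convex cone is \textit{pointed} if it contains no line. We use the following form of the Perron--Frobenius theorem; see \cite{Van68} or \cite[Chapter 1]{BP94}.

\begin{thm}[Perron--Frobenius for cones]\label{the:PF}
Let $K$ be a closed pointed convex cone with nonempty interior in a nonzero finite-dimensional real space. Let $T$ be a linear map that sends $K\setminus\{0\}$ into the interior of $K$. Then the spectral radius $\rho$ of $T$ is positive, is an algebraically simple eigenvalue, exceeds the modulus of every other eigenvalue, and has an eigenvector in the interior of $K$.
\end{thm}

Assume that $\psi\neq0$. The set $J=\{Z\in\A\mid\psi(\A Z)=\{0\}\}$ is a left ideal of the algebra $\A$. It is contained in $\ker\psi$, since $\A$ contains the identity. So $U=\A/J$ is a nonzero left $\A$-module, and $\psi$ induces a functional on $U$. As $S$ spans $\A$, every $v\in U$ satisfies
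\begin{equation}\label{equ:observe}
\psi(Xv)=0\ \text{for all}\ X\in S\quad\Longrightarrow\quad v=0.
\end{equation}

Let $\mathcal C\subseteq U$ be the closed convex cone generated by the image of $S$. It spans $U$, and $S\mathcal C\subseteq\mathcal C$. By linearity and continuity, the hypotheses give
\begin{equation}\label{equ:cone}
\psi(Xv)\geq0\quad\text{and}\quad\psi(XYX'YX''v)\leq0
\end{equation}
for all $v\in\mathcal C$ and all nonnegative combinations $X,X',X''$ of elements of $S$. The first inequality and Eq.~(\ref{equ:observe}) show that $\mathcal C$ is pointed.

Choose a submodule $U_0\subseteq U$ of least dimension such that $K=\mathcal C\cap U_0\neq\{0\}$. Let $X_1,\ldots,X_l\in S$ be a basis of $\A$, and put $T=X_1+\cdots+X_l$. For a nonzero $v\in K$, the submodule $\A v$ contains $v$, so it equals $U_0$ by minimality. Thus the vectors $X_1v,\ldots,X_lv$ lie in $K$ and span $U_0$. Their sum $Tv$ therefore lies in the interior of $K$ relative to $U_0$.

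So Theorem~\ref{the:PF} applies to $T$ on $U_0$. It yields a nonzero $p\in K$ and a linear functional $\ell$ on $U_0$ such that
$$\rho^{-n}T^nv\longrightarrow\ell(v)\,p\quad\text{for all}\ v\in U_0,\qquad\ell(p)=1.$$
By the Cayley--Hamilton theorem $Y^{-1}\in\A$, so $Y$ acts bijectively on $U_0$. Hence the vectors $YX_ip$ span $U_0$, and we can fix $i$ with $\kappa=\ell(YX_ip)\neq0$. Then
$$\rho^{-2n}\,T^nYX_i\,T^nYX_i\,p\longrightarrow\kappa^2p.$$

Let $X\in S$. The second inequality in Eq.~(\ref{equ:cone}), applied to $XT^n$, $X_iT^n$ and $X_i$, gives
$$\psi(XT^nYX_iT^nYX_ip)\leq0.$$
In the limit we get $\kappa^2\psi(Xp)\leq0$. The first inequality gives $\psi(Xp)\geq0$. So $\psi(Xp)=0$ for all $X\in S$, and Eq.~(\ref{equ:observe}) yields $p=0$, a contradiction. $\Box$

\end{document}
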